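\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{A short proof of Poisson statistics for 1d Schr\"odinger operators
with random decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kotani and Nakano proved that a 1d Schr\"odinger operator with a sub-critical
random decaying potential has Poisson level statistics, and that its relative
Pr\"ufer phase converges to $\pi$ times the counting function of a planar
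Poisson process. We give a short, self-contained proof of both statements,
based on one martingale and optional stopping. It applies to every decay
factor $a(t)\downarrow0$ with $t\,a(t)^2\to\infty$.
\end{abstract}

\section{Introduction}

For a random potential of size $t^{-\alpha}$ on the line, the exponent
$\alpha=1/2$ separates absolutely continuous spectrum from pure point spectrum
\cite{KU}. The local statistics of the eigenvalues change at the same exponent
\cite{KN1,N,KN2}. This note concerns the side of slow decay. Let
\[
H:=-\frac{d^2}{dt^2}+a(t)F(X_t),
\]
where $X$ is a Brownian motion on a $d$-dimensional flat torus $M$, with
generator $\frac12\Delta$ and any initial law, and $F\in C^\infty(M)$ is real
and non-constant. We assume that
\begin{equation}\label{hyp}
a\in C^1[0,\infty)\ \text{is non-increasing},\qquad
a(t)\to0,\qquad t\,a(t)^2\to\infty\quad(t\to\infty).
\end{equation}
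Let $E_j(L)$ be the positive eigenvalues of $H$ on $[0,L]$ with Dirichlet
boundary conditions. Fix $E_0>0$, put $\kappa_0:=\sqrt{E_0}$, and define
\[
\xi_L:=\sum_j\delta_{L(\sqrt{E_j(L)}-\kappa_0)} .
\]

\begin{theorem}\label{Poisson}
As $L\to\infty$, $\xi_L$ converges in distribution, for the vague topology,
to the Poisson process on $\R$ with intensity $d\lambda/\pi$.
\end{theorem}

The second theorem describes the Pr\"ufer phase. Let $\chi$ solve
$H\chi=\kappa^2\chi$ with $\chi_0=0$, $\chi'_0=1$, and let $\theta_t(\kappa)$
be the continuous argument of $\chi_t'/\kappa+i\chi_t$ with
$\theta_0(\kappa)=0$. Write $\{x\}_\pi:=x-\pi\lfloor x/\pi\rfloor$. From now
on the length of the interval is a real number $n$, and
\[
\kappa_\lambda:=\kappa_0+\frac\lambda n,\qquad
\Theta^{(n)}_t(\lambda):=\theta_{nt}(\kappa_\lambda)-\theta_{nt}(\kappa_0),
\qquad t\in[0,1].
\]
Let $\widehat P$ be the Poisson process on $[0,1]\times\R$ with intensity
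$dt\,d\lambda/\pi$, and put
\[
\widehat\Theta_t(\lambda):=
\begin{cases}
\pi\widehat P([0,t]\times(0,\lambda]),&\lambda\ge0,\\
-\pi\widehat P([0,t]\times(\lambda,0]),&\lambda<0.
\end{cases}
\]

\begin{theorem}\label{main}
The following hold as $n\to\infty$.

\noindent{\rm(1)} For each $t\in(0,1]$, the law of
$\{\theta_{nt}(\kappa_0)\}_\pi$ converges to the uniform law on $[0,\pi)$.

\noindent{\rm(2)} The finite-dimensional distributions of
$(\Theta^{(n)}_t(\lambda))_{t,\lambda}$ converge to those of
$(\widehat\Theta_t(\lambda))_{t,\lambda}$. Moreover, jointly for any finite
set of times $t$, $\Theta^{(n)}_t$ converges in distribution to
$\widehat\Theta_t$ in $L^1_{loc}(\R)$.
\end{theorem}

For non-decreasing functions, convergence in $L^1_{loc}$ is convergence at
every continuity point of the limit, that is, weak convergence of distribution
functions.

\begin{remark}
Both theorems are due to Kotani and Nakano \cite[Theorems 1.1, 1.2]{KN2} in
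the case where $a(t)\sim t^{-\alpha}$ with $0<\alpha<1/2$,
$a'(t)=O(t^{-\alpha-1})$ and $\int_MF=0$. (They tacitly exclude
$F\equiv0$.) Our assumptions contain theirs, and also allow
$a(t)\sim1/\log t$ or $a(t)\sim t^{-1/2}\log t$. The last condition in
\eqref{hyp} cannot be dropped, since $a(t)\sim t^{-1/2}$ leads to a
Sine$_\beta$ process \cite{KN1,N}.
\end{remark}

\begin{remark}
Killip and Stoiciu \cite{KS} proved the analogue of Theorem \ref{Poisson} for
CMV matrices by Minami's method \cite{Mi}. The proof in \cite{KN2} follows
instead the work of Allez and Dumaz \cite{AD} on Sine$_\beta$ as $\beta\to0$.
It derives a Riccati equation for $\log\tan(\Theta/2)$, estimates its singular
error terms, compares the solution with two families of diffusions, computes
their explosion times, and then couples different values of $\lambda$. None of
these steps is needed below.
\end{remark}

Here is the idea of the proof. Let $D_t$ be the difference of the phases at
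the two ends of an interval $I$ of values of $\lambda$. Then
\begin{itemize}
\item[(A)] $D$ crosses $\pi\Z$ only upwards;
\item[(B)] $D_t-|I|t$ is a martingale, up to a uniformly small error;
\item[(C)] $D$ spends most of its time near $\pi\Z$.
\end{itemize}
The reason for (C) is that the martingale in (B) is bounded below, so its
quadratic variation is tight, while this quadratic variation is at least of
order $na(n)^2\int_0^1\sin^2D_t\,dt$. Optional stopping then shows that
$\lfloor D/\pi\rfloor$ jumps at rate $|I|/\pi$, and that two jumps in a given
interval of length $h$ have probability $O(h^2)$. The Poisson law follows. So
does the independence of disjoint intervals, because the bound on double jumps
also applies to an interval containing all of them.

Several of these ideas have earlier sources. Properties (A) and (B) are exact
for the limiting equations of \cite{KS,VV}, and versions for the present model
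are in \cite[Section 2]{KN2}. Removing oscillating terms by It\^o's formula is
the method of \cite{KU}, and expansions of the rotation number in the coupling
constant are classical \cite{APW}. Here we sum the whole expansion as a
Neumann series. The collapse of a diffusion onto the zeros of a strong noise
coefficient, as in (C), is a known phenomenon; see e.g.\ \cite{BCCNP}.
Proposition \ref{joint} is an asymptotic form of Watanabe's characterization
of the Poisson process \cite{W}.

The closest work in method is that of Han \cite{H}, on discrete operators with
an i.i.d.\ potential of fixed law. That paper already uses a corrected phase
difference with constant drift, optional stopping to bound the time spent just
below $\pi\Z$, a subdivision to obtain independence, and a non-atomic terminal
phase to count eigenvalues. All four reappear below. It does not treat
decaying potentials, and it relies on Furstenberg's theorem, on contraction
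from a positive Lyapunov exponent, and on a limit law for exit times. In our
proof the bound on the quadratic variation replaces contraction, and a direct
estimate of double jumps replaces the exit-time law. We quote only textbook
facts from stochastic calculus, Fourier series and Sturm's theory.

Section 2 proves (A), (B), (C) and the equidistribution of the phase. Section
3 derives the Poisson limit from (A), (B), (C) alone, and Section 4 completes
the proofs of the theorems. Throughout, $\lambda$ stays in a bounded set and
$n$ is large. The constants $C$, and those implicit in $O(\cdot)$, are
non-random and do not depend on $n$ or on the time variables.

\section{Behavior of the Pr\"ufer phase}

It is convenient to normalize the phases at all energies by the same constant.
Let $\psi_t(\lambda)$, $0\le t\le n$, be the continuous argument of
$\chi'_t/\kappa_0+i\chi_t$ with $\psi_0(\lambda)=0$, where $\chi$ is the
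solution at energy $\kappa_\lambda^2$. The ratio of this complex number to
$\chi'_t/\kappa_\lambda+i\chi_t$ is $1+O(1/n)$, so
\begin{equation}\label{compare}
\psi_t(\lambda)=\theta_t(\kappa_\lambda)+O(1/n),\qquad
\psi_t(0)=\theta_t(\kappa_0).
\end{equation}
Let $\T:=\R/\pi\Z$ and $Z_t=Z_t(\lambda):=(X_t,\psi_t(\lambda))\in M\times\T$.
The equation for $\chi$ gives
\begin{equation}\label{ode}
\psi_t'=\kappa_0+a(t)b(Z_t)+\eta_\lambda\sin^2\psi_t,
\end{equation}
where
\[
b(x,\psi):=-\frac{F(x)\sin^2\psi}{\kappa_0},\qquad
\eta_\lambda:=\frac{\kappa_\lambda^2-\kappa_0^2}{\kappa_0}
=\frac{2\lambda}n+O(n^{-2}).
\]
By Sturm's comparison theorem, $\psi_t(\lambda)$ is continuous and strictly
increasing in $\lambda$ for $t>0$. By \eqref{hyp} we have
$1/n\le a(n)\le a(t)$ for large $n$, and hence
\begin{equation}\label{slow}
\psi'_t=\kappa_0+O(a(t)),\qquad 0\le t\le n.
\end{equation}
We write $(\cF_t)$ for the filtration of $X$, $\nabla$ for the gradient in
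$x$, and $\langle f\rangle$ for the mean of $f$ over $M\times\T$.

\subsection{Preliminary: averaging and a corrector}

For $a=0$ and $\lambda=0$, the generator of $Z$ is
$\cA:=\frac12\Delta+\kappa_0\partial_\psi$. It multiplies the Fourier mode
$e^{ik\cdot x+2im\psi}$ by $-|k|^2/2+2im\kappa_0$. For $(k,m)\ne(0,0)$, this
number has modulus at least $C^{-1}(1+|m|)$. Therefore
\[
\cA Gf=\langle f\rangle-f,\qquad\langle Gf\rangle=0
\]
defines a Fourier multiplier $G$ such that \emph{both $G$ and
$\partial_\psi G$ are bounded on every Sobolev space $H^p(M\times\T)$}. It
preserves real functions, and smooth dependence on a parameter.

\begin{lemma}\label{average}
Let $f\in C^\infty((M\times\T)\times\T)$,
$\bar f(y):=\langle f(\cdot,y)\rangle$ and
$y_t:=\psi_t(\lambda')-\psi_t(\lambda)$. Let $w\ge0$ be a non-random,
non-increasing $C^1$ function on $[s,n]$ with $\int_s^nw\,dt\le K$. Then, with
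$C$ independent of $w$ and $K$,
\[
\E\left|\int_s^nw(t)\bigl(f(Z_t,y_t)-\bar f(y_t)\bigr)dt\right|
\le C\left(w(s)+Ka(s)+\sqrt{Kw(s)}\right).
\]
\end{lemma}

\begin{proof}
By \eqref{slow}, $y_t'=O(a(t))$, and It\^o's formula gives
\[
d\bigl(w(t)\,Gf(Z_t,y_t)\bigr)
=w(\bar f-f)\,dt+O(|w'|+wa)\,dt+w\,\nabla Gf\cdot dX_t .
\]
Integrate over $[s,n]$. The boundary terms and $\int|w'|$ are $O(w(s))$, and
$\int wa\le Ka(s)$. The stochastic integral has second moment at most
$C\int w^2\le CKw(s)$.
\end{proof}

The next lemma provides a correction of the phase that makes its drift
non-random, to all orders in the coupling constant at once.

\begin{lemma}\label{corrector}
There are $\epsilon_0>0$ and analytic maps
$\epsilon\mapsto u_\epsilon\in C^2(M\times\T)$ and
$\epsilon\mapsto c(\epsilon)\in\R$ on $[-\epsilon_0,\epsilon_0]$ such that
\begin{equation}\label{cell}
\cA u_\epsilon+\epsilon b\,(1+\partial_\psi u_\epsilon)=c(\epsilon),\qquad
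u_\epsilon=\epsilon\,Gb+O(\epsilon^2)\quad\text{in }C^2 .
\end{equation}
Moreover, let $v:=\nabla Gb$ and $q(x,\psi,y):=|v(x,\psi+y)-v(x,\psi)|^2$.
Then $\bar q(y)=\gamma\sin^2y$ with $\gamma>0$. In particular
$\langle|v|^2\rangle>0$.
\end{lemma}

\begin{proof}
Take $p$ so large that $H^p\subset C^2$. The operator $B:=b\,\partial_\psi G$
is bounded on $H^p$, so $f_\epsilon:=\sum_{j\ge1}\epsilon^jB^{j-1}b$ converges
in $H^p$ for small $|\epsilon|$. Put $u_\epsilon:=Gf_\epsilon$ and
$c(\epsilon):=\langle f_\epsilon\rangle$. Then
$f_\epsilon=\epsilon b(1+\partial_\psi u_\epsilon)$ and
$\cA u_\epsilon=c(\epsilon)-f_\epsilon$, which proves \eqref{cell}.

Since $b=F(\cos2\psi-1)/(2\kappa_0)$, we have
$Gb=g_0(x)+\mathrm{Re}\,(g(x)e^{2i\psi})$, where
$(\frac12\Delta+2i\kappa_0)g=-F/(2\kappa_0)$. Thus
\[
q=\bigl|\mathrm{Re}\,\bigl(e^{2i\psi}(e^{2iy}-1)\nabla g\bigr)\bigr|^2,
\qquad
\bar q(y)=2\langle|\nabla g|^2\rangle\sin^2y .
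\]
Finally, $g$ is non-constant because $F$ is.
\end{proof}

\begin{lemma}\label{decomposition}
If $s\le t\le n$ and $a(s)\le\epsilon_0$, then
\[
\psi_t(\lambda)-\psi_s(\lambda)
=\int_s^t\bigl(\kappa_0+c(a(r))\bigr)dr+\lambda\frac{t-s}n
+\int_s^t\nabla u_{a(r)}(Z_r)\cdot dX_r+O(a(s)).
\]
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{ode} and \eqref{cell},
\[
d\bigl(\psi_t+u_{a(t)}(Z_t)\bigr)
=\Bigl(\kappa_0+c(a)+\eta_\lambda\sin^2\psi_t
+O\Bigl(\frac an+|a'|\Bigr)\Bigr)dt+\nabla u_{a(t)}(Z_t)\cdot dX_t .
\]
On $[s,t]$, both $u_{a}$ and the integral of the error term are $O(a(s))$. By
\eqref{slow},
$\sin^2\psi=\frac12-(\sin2\psi)'/(4\kappa_0)+O(a)$. As $1/n\le a(s)$, this
gives
$\eta_\lambda\int_s^t\sin^2\psi_r\,dr=\lambda(t-s)/n+O(a(s))$.
\end{proof}

\subsection{The relative phase}

For a bounded interval $I=(\lambda,\lambda']$, set
\[
D_t=D^I_t:=\psi_{nt}(\lambda')-\psi_{nt}(\lambda),\qquad t\in[0,1].
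\]
This process is continuous, adapted to $(\cF_{nt})$, and additive in $I$.

\begin{proposition}\label{ABC}
\mbox{}
\begin{itemize}
\item[\rm(A)] $D_0=0$, and $t\mapsto\lfloor D_t/\pi\rfloor$ is non-decreasing.
\item[\rm(B)] There are a continuous $(\cF_{nt})$-martingale $Y$ with $Y_0=0$
and non-random numbers $\delta_n\to0$ such that
$\bigl|D_t-|I|t-Y_t\bigr|\le\delta_n$ for all $t\in[0,1]$.
\item[\rm(C)] $\E\int_0^1\sin^2D_t\,dt\to0$ as $n\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(A) Let $y_t:=\psi_t(\lambda')-\psi_t(\lambda)$, so that $D_t=y_{nt}$. By
\eqref{ode},
\[
y'_t=(\eta_{\lambda'}-\eta_\lambda)\sin^2\psi_t(\lambda')+O(|\sin y_t|),
\]
and the first term lies in $[0,C/n]$. Hence $y'\ge-C|y-k\pi|$ for each
$k\in\Z$. By Gronwall's inequality, $y$ cannot go below $k\pi$ once it has
reached that level. This proves (A). In particular $y\ge0$ and
$y'\le C/n+Cy$, so that $y_t\le e^{Ct}/n$.

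(B) Take $s:=\sqrt{\log n}$. Then $e^{Cs}/n\to0$ and $a(s)\to0$. Put $Y_t:=0$
for $nt\le s$, and otherwise
\[
Y_t:=\int_s^{nt}\Gamma_r\cdot dX_r,\qquad
\Gamma_r:=\nabla u_{a(r)}(Z_r(\lambda'))-\nabla u_{a(r)}(Z_r(\lambda)).
\]
For $nt\le s$, the claim follows from the bound on $y$. For $nt>s$, subtract
the identities of Lemma \ref{decomposition} for $\lambda'$ and $\lambda$. The
first integral does not depend on $\lambda$ and cancels.

(C) Let $Q_t$ be the quadratic variation of $Y$. By (A) and (B), $Y\ge-C$. For
$R\ge C$, let $T:=1\wedge\inf\{t:Y_t=R\}$. Optional stopping gives
$\PP(T<1)\le C/R$ and $\E Q_T=\E Y_T^2\le R^2$. So
$\PP(Q_1>R^3)\le(C+1)/R$, and $Q_1$ is tight as $n\to\infty$.

By Lemma \ref{corrector}, $q(Z_r,y_r)=|\Gamma_r|^2/a(r)^2+O(a(r))$. Therefore,
by \eqref{hyp},
\[
0\le\frac1n\int_s^nq(Z_r,y_r)\,dr\le\frac{Q_1}{n\,a(n)^2}+Ca(s)
\longrightarrow0\quad\text{in probability}.
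\]
Lemma \ref{average} with $w=1/n$ lets us replace $q(Z_r,y_r)$ by
$\gamma\sin^2y_r$. Since $s/n\to0$, (C) follows by bounded convergence.
\end{proof}

\subsection{The phase at the endpoint}

\begin{proposition}\label{uniform}
For each $\lambda$, the law of $\{\psi_n(\lambda)\}_\pi$ converges to the
uniform law on $[0,\pi)$.
\end{proposition}

\begin{proof}
Fix $K>0$ and an integer $m\ne0$. By \eqref{hyp},
$\int_0^\infty a^2\,dt=\infty$. So we may define $s=s(n)$ by
$\int_s^na^2\,dt=K$, and $s\to\infty$. Put
\[
S:=\int_s^n\nabla u_{a(r)}(Z_r)\cdot dX_r,\qquad
Q:=\int_s^n|\nabla u_{a(r)}(Z_r)|^2dr .
\]
Then $Q=\int_s^na(r)^2|v(Z_r)|^2dr+O(Ka(s))\le CK$. Lemma \ref{average} with
$w=a^2$ shows that $Q\to K\langle|v|^2\rangle$ in $L^1$. The bounded
exponential martingale gives $\E[e^{2imS+2m^2Q}\mid\cF_s]=1$, whence
\[
\left|\E\bigl[e^{2im(\psi_s+S)}e^{2m^2Q}\bigr]\right|\le1 .
\]
By Lemma \ref{decomposition}, $\psi_n-(\psi_s+S)$ is a non-random number plus
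$O(a(s))$. Hence
\[
\limsup_{n\to\infty}\left|\E\,e^{2im\psi_n}\right|
\le e^{-2m^2K\langle|v|^2\rangle}.
\]
Letting $K\to\infty$, we see that every non-trivial Fourier coefficient tends
to $0$.
\end{proof}

\section{Poisson convergence of the jumps}

We now count the passages of $D$ through $\pi\Z$. By (B) and optional
stopping, any stopping times $\sigma\le\tau\le1$ satisfy
\begin{equation}\label{stop}
\E[D_\tau-D_\sigma]=|I|\,\E[\tau-\sigma]+o(1).
\end{equation}
Property (C) says that $D$ is usually close to $\pi\Z$. We first show that it
is close from above, and at every fixed time.

\begin{lemma}\label{fraction}
For each $t\in[0,1]$, $\E\{D_t\}_\pi\to0$.
\end{lemma}

\begin{proof}
We may assume $t>0$. Fix $0<h<t$ and $0<\epsilon<\pi/2$, and let
\begin{align*}
\sigma&:=t\wedge\inf\{r\ge t-h:\ \mathrm{dist}(D_r,\pi\Z)\le\epsilon\},\\
\tau&:=t\wedge\inf\{r\ge t-h:\ \{D_r\}_\pi\le\epsilon\}.
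\end{align*}
Then $\sigma\le\tau$, and $\E[\sigma-(t-h)]\to0$ by (C). If $\sigma<\tau$,
then $D_\sigma\in[k\pi-\epsilon,k\pi)$ for some $k$, and $D_\tau\le k\pi$ by
continuity. So $D_\tau-D_\sigma\le\epsilon$ in all cases, and \eqref{stop}
gives
\[
h\,\PP(\tau=t)\le\E[\tau-\sigma]+\E[\sigma-(t-h)]\le\epsilon/|I|+o(1).
\]
By (A), $\{D_t\}_\pi\le\{D_\tau\}_\pi+D_t-D_\tau$. Also
$\{D_\tau\}_\pi\le\epsilon$ when $\tau<t$. Using \eqref{stop} once more, we get
\[
\limsup_{n\to\infty}\E\{D_t\}_\pi\le\epsilon+\frac{\pi\epsilon}{h|I|}+|I|h .
\]
Let $\epsilon\to0$, and then $h\to0$.
\end{proof}

For $J=(s,t]\subset[0,1]$, define the non-negative integer
\[
N(J,I):=\lfloor D^I_t/\pi\rfloor-\lfloor D^I_s/\pi\rfloor .
\]
It is additive in $J$, and Lemma \ref{fraction} implies
\begin{equation}\label{round}
\E\bigl|\pi N(J,I)-(D^I_t-D^I_s)\bigr|\to0 .
\end{equation}
The next two estimates play the roles of the Wegner and Minami estimates.

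\begin{lemma}\label{onetwo}
Let $J=(s,t]$, $N:=N(J,I)$ and $\mu:=|J||I|/\pi$. Then
\[
\E[N\mid\cF_{ns}]\to\mu\quad\text{in }L^1,\qquad
\limsup_{n\to\infty}\E(N-1)_+\le\mu^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{round} and (B). For the second, let
$\ell:=\pi\lfloor D_s/\pi\rfloor+\pi$ and
$\tau:=t\wedge\inf\{r\ge s:D_r=\ell\}$. If $N=0$, then $\tau=t$ by (A). If
$N\ge1$, then $D_\tau=\ell$ and $D_t\ge\ell+\pi(N-1)$. In both cases
\[
\pi(N-1)_+\le D_t-D_\tau,\qquad t-\tau\le|J|N .
\]
So \eqref{stop} gives $\E(N-1)_+\le\mu\,\E N+o(1)=\mu^2+o(1)$.
\end{proof}

\begin{proposition}\label{joint}
Let $0=t_0<\dots<t_l=1$ and $\lambda_0<\dots<\lambda_k$, and put
$J_i:=(t_{i-1},t_i]$, $I_j:=(\lambda_{j-1},\lambda_j]$. The variables
$N_{ij}:=N(J_i,I_j)$ converge jointly in distribution to independent Poisson
variables with means $|J_i||I_j|/\pi$.
\end{proposition}

\begin{proof}
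Fix $z_{ij}\in(0,1]$, and put
\[
U_i:=\prod_jz_{ij}^{N_{ij}},\qquad
p_i:=\sum_j(1-z_{ij})\frac{|J_i||I_j|}\pi,\qquad
I:=(\lambda_0,\lambda_k].
\]
It suffices to prove convergence of the generating functions, that is,
$\E\prod_iU_i\to e^{-\sum_ip_i}$. We have
\begin{equation}\label{elementary}
0\le U_i-1+\sum_j(1-z_{ij})N_{ij}\le\Bigl(\sum_jN_{ij}-1\Bigr)_+ .
\end{equation}
Indeed, the middle expression is non-increasing in each $z_{ij}$, and the two
bounds are its values at $z\equiv1$ and $z\equiv0$.

By \eqref{round} and the additivity of $D^I$ in $I$,
$\sum_jN_{ij}-N(J_i,I)\to0$ in $L^1$. Take conditional expectations in
\eqref{elementary}. Apply the first claim of Lemma \ref{onetwo} to each $I_j$,
and the second to $I$. Since $|e^{-p_i}-1+p_i|\le p_i^2$ and
$p_i\le|J_i||I|/\pi$, we obtain
\[
\limsup_{n\to\infty}\E\bigl|\E[U_i\mid\cF_{nt_{i-1}}]-e^{-p_i}\bigr|
\le|I|^2|J_i|^2 .
\]
Each $U_i$ is $\cF_{nt_i}$-measurable and lies in $[0,1]$. Conditioning
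successively for $i=l,\dots,1$ therefore yields
\[
\limsup_{n\to\infty}\Bigl|\E\prod_iU_i-e^{-\sum_ip_i}\Bigr|
\le|I|^2\sum_i|J_i|^2 .
\]
Now subdivide each $J_i$, keeping the same $z_{ij}$ on all its pieces. The
left side does not change, and the right side can be made arbitrarily small.
\end{proof}

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{main}}

Statement (1) is Proposition \ref{uniform} with $\lambda=0$ and with $nt$ in
place of $n$.

For (2), by \eqref{compare} we may replace $\Theta^{(n)}_t(\lambda)$ by the
increasing function $\Psi_t(\lambda):=\psi_{nt}(\lambda)-\psi_{nt}(0)$. Given
finitely many points $(t,\lambda)$, choose a grid as in Proposition
\ref{joint} that contains them and has $0$ among the $\lambda_j$. By
\eqref{round}, up to an error tending to $0$ in $L^1$, $\Psi_t(\lambda)$ is
$\pi\,\mathrm{sgn}(\lambda)$ times the sum of the $N_{ij}$ with
$J_i\subset(0,t]$ and $I_j$ between $0$ and $\lambda$. Proposition \ref{joint}
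thus gives the convergence of the finite-dimensional distributions.

In $L^1[-R,R]$, the monotone function $\Psi_t$ is within
$h(\Psi_t(R)-\Psi_t(-R))$ of its step approximation on a grid of mesh $h$, and
the same holds for $\widehat\Theta_t$. The factor $\Psi_t(R)-\Psi_t(-R)$ is
tight, and for fixed $h$ the step approximations converge jointly in
distribution. Letting $h\to0$ gives the convergence in $L^1_{loc}$. \qed

\subsection{Proof of Theorem \ref{Poisson}}

The atoms of $\xi_n$ are simple, and they are the points $\lambda$ with
$\psi_n(\lambda)\in\pi\Z$. Since $\psi_n$ is continuous and strictly
increasing, for $I=(\lambda,\lambda']$ we have
\[
\xi_n(I)
=\Bigl\lfloor\frac{\psi_n(\lambda')}\pi\Bigr\rfloor
-\Bigl\lfloor\frac{\psi_n(\lambda)}\pi\Bigr\rfloor
=N((0,1],I)
+\Bigl\lfloor\frac{\{\psi_n(\lambda)\}_\pi+\{D^I_1\}_\pi}\pi\Bigr\rfloor .
\]
For any $\epsilon\in(0,\pi)$, the last term is non-zero with probability at
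most
\[
\PP\bigl(\{\psi_n(\lambda)\}_\pi\ge\pi-\epsilon\bigr)
+\PP\bigl(\{D^I_1\}_\pi\ge\epsilon\bigr),
\]
which tends to $\epsilon/\pi$ by Proposition \ref{uniform} and Lemma
\ref{fraction}. Hence $\xi_n(I)=N((0,1],I)$ with probability tending to $1$.
By Proposition \ref{joint}, $\xi_n(I_1),\dots,\xi_n(I_k)$ converge jointly to
independent Poisson variables with means $|I_j|/\pi$. In other words,
\[
\E\,e^{-\xi_n(f)}\longrightarrow
\exp\Bigl(-\frac1\pi\int_\R\bigl(1-e^{-f(\lambda)}\bigr)d\lambda\Bigr)
\]
for every step function $f=\sum_jf_j1_{I_j}\ge0$. As $\xi_n(I)$ is tight for
each bounded $I$, uniform approximation extends this to all
$f\in C_c^+(\R)$. \qed

\end{document}
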